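# The deformation distance equals the flat distance: a proof by cutting and coning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rindler's Equality Theorem states that the Lipschitz deformation distance between two integral cycles in a Lipschitz domain equals their integral homogeneous flat distance. We give a short proof that uses neither the deformation theorem nor strong polyhedral approximation. The nearly optimal deformation is a stationary cycle plus finitely many Lipschitz cones. The proof works in every Lipschitz neighbourhood retract.

## 1. Statement and background

Fix $k\ge 0$ and put $n=k+1$. For $X\subset\mathbb R^d$, let $\mathbf I_m(X)$ be the group of integral $m$-currents with compact support in $X$. A *cycle* is an integral current with zero boundary; every integral $0$-current counts as a cycle.

Write $\mathbf t(t,x)=t$ and $\mathbf p(t,x)=x$. For $S\in \mathbf I_n([0,1]\times X)$ and an interval $I$, set
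$$
\operatorname{Var}(S;I)=\int_{I\times\mathbb R^d}|\mathbf p(\vec S)|\,d\|S\|,\qquad \operatorname{Var}(S)=\operatorname{Var}(S;[0,1]).
$$
Let $S(t)=\mathbf p_*\langle S,\mathbf t,t\rangle$ be the projected time slice, which is defined for almost every $t$.

Given cycles $T_0,T_1\in\mathbf I_k(X)$, we call $S$ a *trajectory from $T_0$ to $T_1$* if $\partial S=\delta_1\times T_1-\delta_0\times T_0$ and

* **(T1)** $\operatorname*{ess\,sup}_t\mathbf M(S(t))<\infty$;
* **(T2)** $\|S\|(\{0,1\}\times\mathbb R^d)=0$;
* **(T3)** $t\mapsto\operatorname{Var}(S;[0,t])$ is Lipschitz.

These are exactly the currents with this boundary in the class $\mathrm I^{\mathrm{Lip}}_{1+k}$ of [R]. The remaining conditions there concern $\partial S(t)$ and $\operatorname{Var}(\partial S;(0,t))$, both of which vanish here. With $\inf\emptyset=\infty$, define
$$
\begin{aligned}
\operatorname{dist}_{\mathrm{Lip},X}(T_0,T_1)&=\inf\{\operatorname{Var}(S): S\text{ is a trajectory from }T_0\text{ to }T_1\},\\
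\mathbb F_X(T)&=\inf\{\mathbf M(Q):Q\in\mathbf I_n(X),\ \partial Q=T\}.
\end{aligned}
$$

The set $X$ is a *Lipschitz neighbourhood retract* if there are an open set $U\supset X$ and a Lipschitz map $\rho:U\to X$ that fixes every point of $X$. The closure of a bounded Lipschitz domain is such a set. A proof of this standard fact is included in §4.1.

**Theorem.** *Let $X\subset\mathbb R^d$ be a Lipschitz neighbourhood retract, for example the closure of a bounded Lipschitz domain. For all $k\geq0$ and all cycles $T_0,T_1\in\mathbf I_k(X)$,*
$$
\operatorname{dist}_{\mathrm{Lip},X}(T_0,T_1)=\mathbb F_X(T_1-T_0).
$$

The difficulty is to cross a filling $Q$ while respecting both (T1) and (T3). Jumping across $Q$ violates (T3). Sweeping through $Q$ with a hyperplane gives slice masses that are integrable but need not be bounded.

### Previous results

Rindler [R, Theorem 5.4] stated the theorem for closures of bounded Lipschitz domains. His proof has four stages.

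1. A space-time version of the Federer–Fleming deformation theorem makes $T_0$ and $T_1$ polyhedral.
2. A strong approximation theorem with prescribed boundary [CFM, CDMS] makes a filling polyhedral, with almost no increase of mass.
3. Each cell is contracted to a point, and the deformations are concatenated.
4. The result is retracted into the domain.

The last stage needs retractions with Lipschitz constants tending to $1$. Bonicatto, Rindler and Turnbull [BRT1], in a paper on normal currents, pointed out that this works for $C^1$ domains but can fail for Lipschitz domains. They proved the equality for closures of $C^0$ domains, by an argument similar to Rindler's combined with the "good directions" of Ball and Zarnescu [BZ]. More recently, within a theory of strict approximation, they approximated normal space-time currents by Lipschitz trajectories with the same endpoints and almost no increase of variation [BRT2, Theorem 1.4].

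### What is new

The contribution is the proof in §3, which rests on two observations.

* Cutting an arbitrary integral current $R$ into small cubes and coning the pieces produces $\partial R$ at cost at most $\Gamma\,\mathbf M(R)$, for a fixed constant $\Gamma$.
* By rectifiability, a filling is a finite sum of Lipschitz cubes plus a remainder of small mass. Coning a Lipschitz cube costs at most its area, and the first observation handles the remainder.

Thus the two substantial theorems in stages 1 and 2 are not needed. Neither are concatenation, time reparametrisation, compactness, or any pushing away from the boundary. The Lipschitz constant of the retraction multiplies only error terms, so corners cause no difficulty.

This also gives the theorem for all Lipschitz neighbourhood retracts, including finite polyhedra and compact smooth submanifolds. To my knowledge, that generality is new. Section 4 gives short deductions of the integral equality for $C^0$ domains and of Rindler's Equivalence Theorem.

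The individual devices are classical. Cutting and coning is familiar from the interpolation arguments of Almgren [A], and contracting cells in space-time is Rindler's stage 3. Approximating in mass through rectifiable charts, and then treating the error by a non-sharp estimate, is a known scheme in Lipschitz chain approximation. See [St, §3], where the error is treated by a deformation theorem, and compare [G, Proposition 1.4] and [BWY, Lemma 7.5]. No result of these papers is used below.

## 2. The textbook facts used

**Push-forward and area formula** [F, 4.1.14, 4.1.30, 3.2.20]. Let $W$ be an integer rectifiable $m$-current with compact support, and let $F$ be Lipschitz on $\operatorname{spt}W$. Then $F_*W$ is integer rectifiable. As a vector measure, it is the image under $F$ of $DF(\vec W)\,\|W\|$, where $DF$ is the tangential differential acting on $m$-vectors. With $JF=|DF(\vec W)|$, it follows that
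$$
\mathbf M(F_*W)\le\int JF\,d\|W\|\le \operatorname{Lip}(F)^m\,\mathbf M(W).
$$
If $W$ is integral, then so is $F_*W$, and $\partial F_*W=F_*\partial W$. On an $m$-rectifiable Borel set $E$,
$$
\int_E JF\,d\mathcal H^m=\int \#\big(E\cap F^{-1}(y)\big)\,d\mathcal H^m(y).
$$

**Slicing** [F, 4.2.1, 4.3; Si, §28]. Let $R$ be an integral $n$-current and $u$ a coordinate function. Then
$$
\langle R,u,s\rangle=\partial(R\llcorner\{u<s\})-(\partial R)\llcorner\{u<s\}
$$
is an integral current for almost every $s$, and $\int\mathbf M\langle R,u,s\rangle\,ds\le\mathbf M(R)$.

**Rectifiability.** Let $Q$ be an integer rectifiable $n$-current of finite mass in $\mathbb R^d$. There are countably many compact sets $A_i\subset\mathbb R^n$ and Lipschitz maps $g_i:\mathbb R^n\to\mathbb R^d$, with $g_i(A_i)\subset\operatorname{spt}Q$, such that
$$
Q=\sum_i g_{i*}[\![A_i]\!],\qquad \mathbf M(Q)=\sum_i\int_{A_i}Jg_i. \tag{1}
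$$

Indeed, up to a null set, the rectifiable set carrying $Q$ is a disjoint union of bi-Lipschitz images of compact subsets of $\mathbb R^n$ [F, 3.2.18]. Split each of these subsets, up to a null set, into countably many compact sets on which the multiplicity and the orientation sign are constant. Reflect the chart if the sign is negative, and repeat it according to the multiplicity. The area formula then gives (1). Note that (1) says nothing about boundaries.

## 3. Proof of the theorem

We may assume $n\le d$, since otherwise all cycles and fillings in question vanish. Steps 1 and 2 hold for any set $X$.

### Step 1. Reduction

If $S$ is a trajectory from $T_0$ to $T_1$, then $\mathbf p_*S\in\mathbf I_n(X)$ has boundary $T_1-T_0$ and mass at most $\operatorname{Var}(S)$. This proves "$\ge$".

Trajectories can be added. Indeed, $\operatorname{Var}(S;I)$ is the total variation on $I\times\mathbb R^d$ of the vector measure $\mathbf p(\vec S)\|S\|$, which depends linearly on $S$. Hence
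$$
\operatorname{Var}(S+S';I)\le\operatorname{Var}(S;I)+\operatorname{Var}(S';I).
$$
Also, slicing is additive and $\|S+S'\|\le\|S\|+\|S'\|$. So (T1)–(T3) pass to finite sums.

For $Q\in\mathbf I_n(X)$ put
$$
D(Q)=\operatorname{dist}_{\mathrm{Lip},X}(0,\partial Q).
$$
The stationary trajectories $\pm[\![0,1]\!]\times T_0$ have zero variation. Adding trajectories therefore gives
$$
D(Q+Q')\le D(Q)+D(Q'),\qquad \operatorname{dist}_{\mathrm{Lip},X}(T_0,T_0+\partial Q)=D(Q). \tag{2}
$$
It remains to prove that $D(Q)\le\mathbf M(Q)$ for every $Q\in\mathbf I_n(X)$.

### Step 2. Cones

**Lemma 1.** *Let $E\subset\mathbb R^m$ be compact and let $Z\in\mathbf I_k(E)$ be a cycle. Let $h:[0,1]\times E\to X$ be $\alpha$-Lipschitz in $t$ and $\beta$-Lipschitz in $x$. Put $h_t=h(t,\cdot)$ and $\bar h(t,x)=(t,h(t,x))$. Then $S=\bar h_*([\![0,1]\!]\times Z)$ is a trajectory from $h_{0*}Z$ to $h_{1*}Z$. For every interval $I\subset[0,1]$ and almost every $t$,*
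$$
\operatorname{Var}(S;I)\le\int_I\!\int Jh\,d\|Z\|\,dt\le\alpha\beta^k\,\mathbf M(Z)\,|I|,\qquad \mathbf M(S(t))\le\beta^k\,\mathbf M(Z),
$$
*where $Jh$ is the Jacobian of $h$ along $[\![0,1]\!]\times Z$.*

*Proof.* Put $W=[\![0,1]\!]\times Z$. Then $\|W\|=dt\otimes\|Z\|$ and $\vec W=e_0\wedge\vec Z$, where $e_0$ is the time direction. Since $\bar h$ preserves time, (T2) holds and
$$
S\llcorner\{\mathbf t<t\}=\bar h_*([\![0,t]\!]\times Z)\qquad(0<t\le1).
$$
This current has boundary $\delta_t\times h_{t*}Z-\delta_0\times h_{0*}Z$. Taking $t=1$ identifies $\partial S$. The slicing formula then gives $S(t)=h_{t*}Z$, and hence the slice bound and (T1).

The measure $\mathbf p(\vec S)\|S\|$ is the image under $\bar h$ of $Dh(\vec W)\|W\|$, and $Jh=|Dh(\vec W)|\le\alpha\beta^k$. This gives the variation bound and (T3). ∎

**Lemma 2.** *Let $C\subset\mathbb R^m$ be compact and convex, and let $f:C\to X$ be $\lambda$-Lipschitz.*

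*(a) For every $A\in\mathbf I_n(C)$ there is a trajectory $S$ from $0$ to $\partial f_*A$ with*
$$
\operatorname{Var}(S)\le\lambda^n\operatorname{diam}(C)\,\mathbf M(\partial A),\qquad \mathbf M(S(t))\le\lambda^k\,\mathbf M(\partial A)\ \text{ for a.e. }t.
$$

*(b) If $C$ is a cube in $\mathbb R^n$, then $D(f_*[\![C]\!])\le\int_C Jf$.*

*Proof.* Fix $a\in C$. Apply Lemma 1 to $Z=\partial A$ and
$$
h(t,x)=f\big(a+t(x-a)\big),
$$
with $\alpha=\lambda\operatorname{diam}C$ and $\beta=\lambda$. Since $h_0$ is constant and $n\ge1$, we have $h_{0*}\partial A=\partial h_{0*}A=0$. This proves (a).

For (b), take $A=[\![C]\!]$ and let $a$ be the centre of $C$. The map $(t,x)\mapsto a+t(x-a)$ is a bijection from $(0,1]\times\partial C$ onto $C\setminus\{a\}$. So $h$ on the first set and $f$ on the second take each value equally often. By the area formula,
$$
\operatorname{Var}(S)\le\int_{(0,1]\times\partial C}Jh\,d\mathcal H^n=\int_C Jf. \qquad ∎
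$$

### Step 3. The inequality up to a constant

From now on, $\rho:U\to X$ is an $L$-Lipschitz retraction, with $L\geq1$.

**Lemma 3.** *Let $R\in\mathbf I_n(X)$ and $0<\sqrt d\,r<\operatorname{dist}(\operatorname{spt}R,\mathbb R^d\setminus U)$. There is a trajectory $S$ from $0$ to $\partial R$ such that, for almost every $t$,*
$$
\operatorname{Var}(S)\le \sqrt d\,L^n\big(r\,\mathbf M(\partial R)+2d\,\mathbf M(R)\big),\qquad
\mathbf M(S(t))\le L^k\Big(\mathbf M(\partial R)+\frac{2d}{r}\mathbf M(R)\Big).
$$
*In particular, letting $r\to0$,*
$$
D(R)\le\Gamma\,\mathbf M(R),\qquad \Gamma=2d^{3/2}L^n. \tag{3}
$$

*Proof.* The slicing inequality gives
$$
\int_0^r\sum_{i\in\mathbb Z}\mathbf M\langle R,x_1,s+ir\rangle\,ds\le\mathbf M(R).
$$
So for some $s$, the slices at the levels $s_i=s+ir$ are all integral and have total mass at most $\mathbf M(R)/r$. For the slabs $E_i=\{s_i\le x_1<s_{i+1}\}$ we have
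$$
\partial(R\llcorner E_i)=(\partial R)\llcorner E_i+\langle R,x_1,s_{i+1}\rangle-\langle R,x_1,s_i\rangle .
$$
Thus $R$ is cut into finitely many integral currents $R\llcorner E_i$. The total mass is unchanged, and the total boundary mass increases by at most $2\mathbf M(R)/r$.

Cut each piece in the same way in the direction $x_2$, then $x_3$, and so on. After $d$ rounds we have a finite sum $R=\sum_jR_j$ of integral currents with
$$
\operatorname{spt}R_j\subset\operatorname{spt}R,\qquad \operatorname{diam}\operatorname{spt}R_j\le\sqrt d\,r,\qquad \sum_j\mathbf M(\partial R_j)\le\mathbf M(\partial R)+\frac{2d}{r}\mathbf M(R).
$$
By the choice of $r$, the convex hull $C_j$ of $\operatorname{spt}R_j$ lies in $U$. Also $\rho_*R_j=R_j$, because $\rho$ fixes $\operatorname{spt}R_j$. Apply Lemma 2(a) with $C=C_j$, $f=\rho$ and $A=R_j$, and add the resulting trajectories. ∎

### Step 4. The constant is one

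Let $Q\in\mathbf I_n(X)$ and $\varepsilon>0$. Write $Q$ as in (1), and choose $N$ with $\sum_{i>N}\int_{A_i}Jg_i<\varepsilon$.

For $i\le N$, the map $f_i=\rho\circ g_i$ is Lipschitz on the open set $g_i^{-1}(U)\supset A_i$ and takes values in $X$. It equals $g_i$ on $A_i$, so $Df_i=Dg_i$ almost everywhere on $A_i$.

Let $B_i$ be the union of the finitely many closed cubes of the grid $\ell\mathbb Z^n$ that meet $A_i$. Since $A_i$ is compact, $B_i\subset g_i^{-1}(U)$ for small $\ell$, and $\mathcal L^n(B_i\setminus A_i)\to0$ as $\ell\to0$. Since each $Jf_i$ is bounded, we can fix $\ell$ so small that also
$$
\sum_{i\le N}\int_{B_i\setminus A_i}Jf_i<\varepsilon .
$$

Put $P=\sum_{i\le N}f_{i*}[\![B_i]\!]\in\mathbf I_n(X)$. Applying Lemma 2(b) to each cube, and using (2) and (1), we get
$$
D(P)\le\sum_{i\le N}\int_{B_i}Jf_i\le\mathbf M(Q)+\varepsilon .
$$
The remainder
$$
Q-P=\sum_{i>N}g_{i*}[\![A_i]\!]-\sum_{i\le N}f_{i*}[\![B_i\setminus A_i]\!]
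$$
has mass less than $2\varepsilon$. It belongs to $\mathbf I_n(X)$ because $Q$ and $P$ do. Its boundary mass may be large, but boundary mass does not appear in (3). Hence
$$
D(Q)\le D(P)+D(Q-P)\le\mathbf M(Q)+\varepsilon+2\Gamma\varepsilon .
$$
Letting $\varepsilon\to0$ gives $D(Q)\le\mathbf M(Q)$, which proves the theorem. ∎

## 4. Complements

### 4.1. Closures of Lipschitz domains are retracts

Let $\Omega$ be a bounded Lipschitz domain and let $z\in\partial\Omega$. In a neighbourhood of $z$, and in suitable orthonormal coordinates $(y,s)$, the set $\overline\Omega$ is $\{s\ge\gamma(y)\}$ with $\gamma$ Lipschitz. Take a Lipschitz cutoff $\chi$ that is compactly supported in this neighbourhood and equals $1$ near $z$. The map
$$
(y,s)\mapsto\big(y,\ s+\chi(y,s)\,(\gamma(y)-s)^+\big)
$$
is Lipschitz on $\mathbb R^d$, fixes $\overline\Omega$ pointwise, and sends an open neighbourhood of $z$ into $\overline\Omega$.

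Choose finitely many such maps $\rho_1,\dots,\rho_N$ whose neighbourhoods $V_1,\dots,V_N$ cover $\partial\Omega$. Then $\rho_N\circ\dots\circ\rho_1$ retracts the open set
$$
U=\Omega\cup\bigcup_i(\rho_{i-1}\circ\dots\circ\rho_1)^{-1}(V_i)\supset\overline\Omega
$$
onto $\overline\Omega$. So the theorem contains [R, Theorem 5.4] in full.

### 4.2. Domains with continuous boundary

The next corollary covers the class of domains treated in [BRT1]. It uses inward directions, as in [BZ, BRT1].

**Corollary 4.** *The equality also holds for $X=\overline\Omega$ when $\Omega$ is a bounded open set which, near each boundary point and in suitable orthonormal coordinates, is the strict epigraph of a continuous function.*

*Proof.* Cover $\partial\Omega$ by open balls $V_1,\dots,V_N$, with vectors $v_i$ such that $x+sv_i\in\Omega$ whenever $x\in V_i\cap\overline\Omega$ and $0<s\le1$. Put $\chi_i=\min\{1,\operatorname{dist}(\cdot,\mathbb R^d\setminus V_i)\}$. For $s\in[0,1]$, let $\Phi_s$ be the composition of the $N$ maps $x\mapsto x+s\chi_i(x)v_i$.

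For $s>0$, the $i$-th map sends $V_i\cap\overline\Omega$ into $\Omega$ and fixes the rest of $\overline\Omega$. Hence $\Phi_s(\overline\Omega)\subset\Omega$. Moreover $\Phi_0=\mathrm{id}$, and for some constant $c$ the map $\Phi_s(x)$ is $c$-Lipschitz in $s$ and $(1+cs)$-Lipschitz in $x$.

Let $Q\in\mathbf I_n(\overline\Omega)$. The open set $\Omega$ is a Lipschitz neighbourhood retract, with $U=\Omega$ and $\rho=\mathrm{id}$. So the theorem gives
$$
D(\Phi_{s*}Q)\le(1+cs)^n\,\mathbf M(Q).
$$
Lemma 1 with $Z=\partial Q$ and $h_t=\Phi_{(1-t)s}$, together with (2), gives
$$
D(Q-\Phi_{s*}Q)\le cs(1+cs)^k\,\mathbf M(\partial Q).
$$
Adding these and letting $s\to0$ yields $D(Q)\le\mathbf M(Q)$. Step 1 concludes the proof. ∎

### 4.3. The Equivalence Theorem

Lemma 3 also gives [R, Theorem 5.1], with an explicit constant and without passing to a subsequence. For this corollary only, we use a classical theorem of Federer and Fleming ([FF, §7], stated in this form in [BRT1, §1]):

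> If $X$ is a compact Lipschitz neighbourhood retract, and cycles $T_j\in\mathbf I_k(X)$ of uniformly bounded mass converge weakly\* to $T\in\mathbf I_k(X)$, then for large $j$ we have $T-T_j=\partial R_j$ with $R_j\in\mathbf I_n(X)$ and $\mathbf M(R_j)\to0$.

**Corollary 5.** *Let $X$ be compact, with an $L$-Lipschitz neighbourhood retraction, $L\ge1$. Let $T_j,T\in\mathbf I_k(X)$ be cycles of uniformly bounded mass. Then $T_j\to T$ weakly\* if and only if $\operatorname{dist}_{\mathrm{Lip},X}(T_j,T)\to0$. In that case, for all large $j$ there are trajectories $S_j$ from $T_j$ to $T$ with $\operatorname{Var}(S_j)\to0$ and*
$$
\limsup_j\ \operatorname*{ess\,sup}_t\mathbf M(S_j(t))\le(1+2L^k)\limsup_j\mathbf M(T_j).
$$

*Proof.* The "if" direction follows from Step 1 and the inequality $|\partial Q(\omega)|\le\mathbf M(Q)\|d\omega\|_\infty$.

Conversely, take $R_j$ as above and put $r_j=\mathbf M(R_j)^{1/2}+1/j$. Then $r_j\to0$ and $\mathbf M(R_j)/r_j\to0$. For large $j$, apply Lemma 3 to $R_j$ and $r_j$, and add $[\![0,1]\!]\times T_j$. The resulting trajectories satisfy $\operatorname{Var}(S_j)\to0$ and
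$$
\operatorname*{ess\,sup}_t\mathbf M(S_j(t))\le\mathbf M(T_j)+L^k\big(\mathbf M(T_j)+\mathbf M(T)\big)+o(1).
$$
Finally, $\mathbf M(T)\le\liminf_j\mathbf M(T_j)$. ∎
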